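\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\Ct}{\mathsf{Ct}}
\newcommand{\Pure}{\mathsf{Pure}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\Abs}{\mathsf{Abs}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Site}{\mathcal{S}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\cosem}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\begin{frontmatter}

\title{Tree Representations of Higher-Order Functionals\\ and Generic Absoluteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the representation of continuous second-order functionals by well-founded trees extends to higher orders. A functional represented by a tree is pure: it can be applied to arguments that consult an arbitrary oracle, naturally in the oracle. Purity makes sense at every order, and we prove that the pure functionals are exactly those given by Kleene associates that are hereditarily total across all forcing extensions. Up to order three they are the Kleene--Kreisel continuous functionals, and they reduce to trees for containers. At order four, continuity coincides with purity if, and only if, $\boldsymbol\Sigma^1_3$ statements are generically absolute, and the reduction to trees is possible if, and only if, every set has a sharp. In the constructible universe there is a total PCF-definable functional of order four that is not pure. We also find the exact consistency strength at every higher order: up to order $m+4$, the coincidence has that of a $\Sigma_{m+2}$-reflecting cardinal, and the reduction to trees that of $m$ strong cardinals.
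\end{abstract}

\end{frontmatter}

\section{Introduction}

When functionals are passed as arguments to other functionals, we obtain functionals of \emph{higher order}. Familiar examples are the fan functional, which computes moduli of uniform continuity, and the bar recursors that interpret classical analysis.

At order two, the theory rests on a coincidence. For a map $F:\N^\N\to\N$, the following are classically equivalent:
\begin{enumerate}
\item $F$ is \emph{continuous}.
\item $F$ is computed by a well-founded \emph{tree} of questions and answers.
\item $F$ is \emph{pure}: it extends to arguments whose values depend on an oracle, uniformly in the oracle.
\end{enumerate}
The passage from the first property to the second is Brouwer's~\cite{Brouwer}. Ahman and Bauer~\cite{AB} develop the second into a general theory, in which questions and answers are specified by a container. They also show how a tree acts on effectful arguments, naturally in the effect, which gives the third.

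Their theory stops at order two. Continuity does not, as it is the basis of the Kleene--Kreisel hierarchy~\cite{Kleene,Kreisel}, a structure so robust that its repeated appearance has been studied under the name of \emph{ubiquity}~\cite{Longley}. It is natural to expect that the three properties stay equivalent at all orders.

We show that they do at order three, and that from order four on the matter depends on set theory. The dependence can be measured exactly. In the following table, $m\geq1$, and each row concerns all orders up to the given one.
\begin{center}\small
\begin{tabular}{l|l|l}
Order & Continuous $=$ pure & Reduction to trees\\ \hline
$3$ & provable in ZFC & provable in ZFC\\
$4$ & equivalent to & equivalent to\\
 & $\boldsymbol\Sigma^1_3$-absoluteness & every set having a sharp\\
$m+4$ & equiconsistent with a & equiconsistent with\\
 & $\Sigma_{m+2}$-reflecting cardinal & $m$ strong cardinals
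\end{tabular}
\end{center}
The definitions of purity and of reduction to trees make no mention of forcing. They use only monads, containers, and natural transformations. The pure functionals are also the iterated exponentials of $\N$ in presheaves on locales, so the first column says when point-free and point-set continuity agree at higher types.

We fix notation in Section~\ref{sec:prelim}. In Section~\ref{sec:third} we treat order three concretely, using a container with ordinal answers. Section~\ref{sec:oracles} reviews oracles and their generic points. In Section~\ref{sec:pure} we define purity and prove the central result, a description in ZFC of the pure functionals of all orders (Theorem~\ref{thm:main}). The two columns of the table are derived from it in Sections~\ref{sec:compare} and~\ref{sec:trees}. We discuss related work in Section~\ref{sec:related} and further directions in Section~\ref{sec:conclusion}.

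\section{Set-Theoretic Preliminaries}\label{sec:prelim}

We work in ZFC and refer to~\cite{Jech} for forcing. A \emph{real} is an element of $\N^\N$, and $\Ninf=\N\cup\{\infty\}$ is the convergent sequence. We consider only the types $0=\N$ and $n+1=(n\to\N)$, since every finite type is a definable retract of the one of the same order~\cite{LN}. Statements about all orders are schemes, and so are statements about all natural transformations between functors on a large category.

\subsection{Generic Extensions}

An \emph{extension} is a set-generic extension, possibly trivial. We write $\Box\varphi$ when $\varphi$ holds in every extension, that is, when every poset forces it. We use the following standard facts freely.
\begin{itemize}
\item An extension of an extension is an extension. Hence statements of the form $\Box\varphi$ \emph{persist} to extensions.
\item If an extension $W$ of $V$ contains a $V$-generic filter $G$, then $W$ is an extension of $V[G]$.
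\item An extension of $V$ by a poset of size at most $\kappa$ can be further extended to a $\Col(\omega,\kappa)$-extension of $V$.
\end{itemize}

\subsection{Associates}

For reals $\alpha,\beta$, let $\alpha\cdot\beta=m$ when $\alpha(\bar\beta k)=m+1$ for the least $k$ with $\alpha(\bar\beta k)\neq0$. Here $\bar\beta k$ is the initial segment of length $k$. If $f(x,\beta)$ is a partial computable function with values in $\N$, there is a real $\Lambda\beta.\,f(x,\beta)$, total and computable in $x$, with $(\Lambda\beta.\,f(x,\beta))\cdot\beta\simeq f(x,\beta)$.

We define two hierarchies of partial equivalence relations on reals. Both $\approx_1$ and $\sim_1$ are equality, and
\begin{align*}
\alpha\approx_{n+1}\alpha'&\iff\phantom{\Box}\,\forall\beta,\beta'.\ (\beta\approx_n\beta'\Rightarrow\alpha\cdot\beta=\alpha'\cdot\beta'),\\
\alpha\sim_{n+1}\alpha'&\iff\Box\,\forall\beta,\beta'.\ (\beta\sim_n\beta'\Rightarrow\alpha\cdot\beta=\alpha'\cdot\beta'),
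\end{align*}
where the equations assert that both sides are defined. The domain $\As_n$ of $\approx_n$ is the set of Kleene's \emph{associates}. We call the domain $\Abs_n$ of $\sim_n$ the set of \emph{absolute associates}. Both are topologised as subspaces of $\N^\N$. The relations $\sim_n$ persist to extensions.

The \emph{continuous functionals} are $\Ct_0=\N$, $\Ct_1=\N^\N$, and the sets $\Ct_{n+1}$ of maps $\Ct_n\to\N$ denoted by members of $\As_{n+1}$. A map $\Ct_n\to\N$ lies in $\Ct_{n+1}$ precisely when the induced map $\As_n\to\N$ is continuous~\cite{Normann80}.

\subsection{Traces}

We need the usual finite approximations of functionals~\cite{Normann80,LN}. Let $D_0^k=\{0,\dots,k\}$, and let $D_{n+1}^k$ be the finite set of maps $D_n^k\to D_0^k$. Put $D_0=\N$, and for $n\geq1$ let $D_n$ be the disjoint union of the $D_n^k$. We identify $\N^{D_n}$ with the reals. For $g\in\N^{D_{n-1}}$ define $g|k\in D_n^k$ by $(g|k)(d)=\min(k,g(d))$, and for $h\in\N^{D_n}$ put
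\[
h*g\simeq\lim_k h(g|k).
\]
By recursion on $n\geq1$ we define the \emph{trace} $\tr_n\alpha\in\N^{D_{n-1}}$, which is partial computable in $\alpha$, a computable real $e_d$ for each $d\in D_n^k$, and a total computable map $\rho_n:\Ninf\times\N^\N\to\N^\N$. At order one,
\[
\tr_1\alpha=\alpha,\qquad e_d(m)=d(\min(k,m)),\qquad \rho_1(u,\alpha)(m)=\min(u,\alpha(\min(u,m))).
\]
At order $n+1$,
\begin{gather*}
(\tr_{n+1}\alpha)(d)=\alpha\cdot e_d\quad(d\in D_n),\qquad
e_d=\Lambda\beta.\,d(\tr_n\beta|k)\quad(d\in D^k_{n+1}),\\
\rho_{n+1}(u,\alpha)=\Lambda\beta.\,\min(u,\alpha\cdot\rho_n(u,\beta)).
\end{gather*}
We usually omit the subscript of $\tr$.

\begin{prop}\label{prop:trace}
For $n\geq1$ the following hold, and they also hold with $\As$ and $\approx$ in place of $\Abs$ and $\sim$.
\begin{enumerate}
\item[(a)] The trace is defined on $\Abs_n$ and respects $\sim_n$, and $e_d\in\Abs_n$ for $d\in D_n$.
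\item[(b)] If $\beta\in\Abs_n$, then $\rho_n(\infty,\beta)\sim_n\beta$ and $\rho_n(k,\beta)\sim_n e_{\tr\beta|k}$ for all $k\in\N$.
\item[(c)] If $\alpha\in\Abs_{n+1}$ and $\beta\in\Abs_n$, then $\alpha\cdot\beta=\tr\alpha*\tr\beta$. Hence two members of $\Abs_{n+1}$ are equivalent if, and only if, they have the same trace.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (a) and (b) by induction. Being a theorem of ZFC, the induction hypothesis is available in all extensions. The case $n=1$ and the step for (a) are immediate. For (b), let $\alpha\in\Abs_{n+1}$, and let $\beta\sim_n\beta'$ in some extension. Then $\rho_{n+1}(\infty,\alpha)\cdot\beta=\alpha\cdot\rho_n(\infty,\beta)=\alpha\cdot\beta'$, and
\[
\rho_{n+1}(k,\alpha)\cdot\beta=\min(k,\alpha\cdot e_{\tr\beta|k})=(\tr\alpha|k)(\tr\beta|k)=e_{\tr\alpha|k}\cdot\beta'.
\]
For (c), the map $u\mapsto\alpha\cdot\rho_n(u,\beta)$ is continuous on $\Ninf$. By (b), its value at $k$ is $(\tr\alpha)(\tr\beta|k)$ and its value at $\infty$ is $\alpha\cdot\beta$.
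\end{proof}

\section{Tree Representation of Third-Order Functionals}\label{sec:third}

A \emph{container} $C=A\lhd P$ consists of a set $A$ of questions and a set $Pa$ of answers for each $a\in A$. We write $A\lhd K$ when $Pa=K$ for all $a$. Following~\cite{AB}, we put $\cosem{C}=\prod_{a\in A}Pa$. A \emph{tree} for $C$ is inductively either a leaf labelled with a number, or a question $a$ together with a $Pa$-indexed family of trees. It \emph{represents} the map $\cosem C\to\N$ that follows the answers given by its argument to a leaf.

If $A$ is countable, the maps so represented are exactly the continuous ones, however large the sets of answers are. Indeed, we may ask the questions in a fixed order until the value is determined, and continuity rules out an infinite branch.

To represent a functional $\Phi:\Ct_2\to\N$, we must first present its argument $F$ as an element of some $\cosem C$. We ask $F$ about a finite sequence $s$. The answer is either the value of $F$ on all extensions of $s$, or an ordinal bounding how much longer $F$ may keep us waiting.

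Formally, let $K=\N+\omega_1$ and $c\in K^{\N^*}$. To compute $E(c)(\beta)$, read $c(\bar\beta0),c(\bar\beta1),\dots$ in turn. If a number is read, return it. If an ordinal is read that is not smaller than its predecessor, return $0$. The process always stops, so it defines $E:\cosem{\N^*\lhd K}\to\Ct_2$.

\begin{thm}\label{thm:third}
The map $E$ is surjective, and $\Phi:\Ct_2\to\N$ is a continuous functional if, and only if, $\Phi\circ E$ is represented by a tree. No container with countably many questions and answers admits such a surjection.
\end{thm}

\begin{proof}
The above process gives an associate of $E(c)$ that depends continuously on $c$. So if $\Phi$ is continuous, then so is $\Phi\circ E$, and it has a tree.

Next, let $\alpha_i\to\alpha_\infty$ in $\As_2$. For $i\in\Ninf$, let $T_i$ be the set of finite sequences on all of whose initial segments $\alpha_i$ vanishes. It has no infinite branch, so it has a rank function $r_i:T_i\to\omega_1$. For $s\notin T_i$, let $v_i(s)$ be the value that $\alpha_i$ gives to extensions of $s$. Choose $\gamma<\omega_1$ above all values of all $r_i$, and put
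\[
c_i(s)=\begin{cases}\gamma+r_\infty(s)&\text{if }s\in T_i\cap T_\infty,\\ r_i(s)&\text{if }s\in T_i\setminus T_\infty,\\ v_i(s)&\text{if }s\notin T_i.\end{cases}
\]
The ordinals $c_i(s)$ decrease along $T_i$, so $E(c_i)$ is the functional denoted by $\alpha_i$. In particular, $E$ is surjective. For fixed $s$, eventually $\alpha_i$ agrees with $\alpha_\infty$ on all initial segments of $s$, and then $c_i(s)=c_\infty(s)$. Thus $c_i\to c_\infty$. It follows that if $\Phi\circ E$ has a tree, then $\Phi$ is continuous on $\As_2$.

Suppose finally that $E'$ were such a surjection for a countable container. Evaluation at $e_d$ is a continuous functional, so $\tr\circ E'$ would be continuous and $\tr\As_2$ analytic. By Proposition~\ref{prop:kreisel} below, every $\Pi^1_1$ set would then be analytic, which is false.
\end{proof}

The ordinals make $E(c)$ total for a reason that survives any enlargement of the universe. The rest of the paper shows that this is the essential point.

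\section{Oracles, Monads, and Generic Points}\label{sec:oracles}

\subsection{Oracles as Monads}

An oracle is an effect whose use may be discarded, and which gives the same answer when asked twice. Algebraically, every operation $f$ of the corresponding monad is \emph{hyperaffine}:
\[
f(\lambda i.\,x)=x,\qquad f(\lambda i.\,f(\lambda j.\,x_{ij}))=f(\lambda i.\,x_{ii}).
\]
Such monads come from locales. For a locale $X$ with frame $\Op X$ and a set $K$, let $S_XK$ be the set of maps from $X$ to the discrete locale $K$. These are the $K$-indexed partitions of $X$ into opens. Then $S_X$ is a hyperaffine monad, and a map $Y\to X$ induces a monad morphism $S_X\to S_Y$. The one-point locale $1$ gives the identity monad, a discrete locale gives a reader monad, and a measure algebra gives a monad of random variables.

A locale is \emph{strongly zero-dimensional} if its complemented opens form a basis and every cover is refined by a partition. Degenerate cases aside, $X\mapsto S_X$ is a dual equivalence between such locales and hyperaffine monads on sets~\cite{Johnstone90,Garner}.

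Throughout, $\Site$ is either the category of strongly zero-dimensional locales or that of all locales, and an \emph{oracle} is an object of $\Site$. The first choice describes functionals natural in hyperaffine monads, and the second describes point-free continuous functionals. All our proofs apply to both.

\subsection{Generic Points}

Let $W$ be an extension. A \emph{$W$-point} of $X$ is a filter $x\subseteq\Op X$ in $W$ such that $\bigvee\mathcal U\in x$ implies $\mathcal U\cap x\neq\emptyset$ for all $\mathcal U\subseteq\Op X$ in $V$. These form a space $X(W)$, with basic opens $\{x\mid U\in x\}$ for $U\in\Op X$. Locale maps act continuously on $W$-points. The $W$-points of a discrete locale are its elements. A complete Boolean algebra $B$ is a frame, and the $W$-points of its locale, also written $B$, are the $V$-generic ultrafilters in $W$. We always assume that $B$ is non-degenerate.

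The first proposition is a form of the Rasiowa--Sikorski lemma.

\begin{prop}\label{prop:points}
Suppose that the ground-model powerset of $\Op X$ is countable in $W$. If $U\not\leq U'$ in $\Op X$, then some $W$-point contains $U$ but not $U'$. Hence two maps out of $X$ that agree on $W$-points are equal.
\end{prop}

\begin{proof}
In $W$, list the ground-model families $\mathcal U_i\subseteq\Op X$, each infinitely often. Start with $U_0=U$. If $U_i\leq\bigvee\mathcal U_i$, distributivity gives $O\in\mathcal U_i$ with $U_i\wedge O\not\leq U'$, and we put $U_{i+1}=U_i\wedge O$. Otherwise put $U_{i+1}=U_i$. The $U_i$ generate the required point.
\end{proof}

The next one lets us construct locale maps pointwise.

\begin{prop}\label{prop:limit}
Let $f_k:Y\to\N$ be locale maps. Suppose that in every extension $W$ the function $f(y)=\lim_kf_k(y)$ is total and sequentially continuous on $Y(W)$. Then a unique locale map $Y\to\N$ induces $f$ in all extensions.
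\end{prop}

\begin{proof}
Let $\kappa\geq2^{|\Op Y|}$ be infinite. Let $U_m$ be the join of those $U\in\Op Y$ for which $\Col(\omega,\kappa)$ forces that $f$ is constantly $m$ on the points containing $U$.

In a $\Col(\omega,\kappa)$-extension $W$, the space $Y(W)$ is second countable, so $f$ is continuous. Thus every $y\in Y(W)$ contains some $U$ on which $f$ is constant. This statement about $U$ and the value $f(y)$ has only ground-model parameters, so by weak homogeneity it is forced outright. Therefore $U_m\in y$ if, and only if, $f(y)=m$. By Proposition~\ref{prop:points}, the $U_m$ form a partition, which is a locale map inducing $f$ on $Y(W)$.

A $\Col(\omega,\kappa')$-extension with $\kappa'\geq\kappa$ contains a $\Col(\omega,\kappa)$-extension, so by Proposition~\ref{prop:points} the map is unique and does not depend on $\kappa$. Every extension is contained in one of these, so the map induces $f$ in all of them.
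\end{proof}

A $B$-name $\dot x$ for a point of $X$ determines a map $B\to X$, which sends $G$ to $\dot x^G$. We need the analogue for convergent sequences. Let $B_\infty$ be the locale whose opens are the families $b\in B^{\Ninf}$ with $b_\infty\leq\bigvee_j\bigwedge_{j\leq i<\infty}b_i$. These form a subframe of $B^{\Ninf}$, and $B_\infty$ is the product of $B$ and $\Ninf$.

\begin{prop}\label{prop:test}
\begin{enumerate}
\item[(a)] The $W$-points of $B_\infty$ are the pairs $(G,u)\in B(W)\times\Ninf$, and $u\mapsto(G,u)$ is continuous for each $G$.
\item[(b)] A $B$-name $\dot p$ for a continuous map from $\Ninf$ to the points of $X$ determines a map $B_\infty\to X$ that sends $(G,u)$ to $\dot p^G(u)$.
\item[(c)] Both $B$ and $B_\infty$ are oracles.
\end{enumerate}
\end{prop}

\begin{proof}
The pair $(G,u)$ gives the point $\{b\mid b_u\in G\}$, which is continuous in $u$ by genericity. The frame is generated by the constant families and the clopen subsets of $\Ninf$, because
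\[
\textstyle b=\bigvee_i\big(b_i\wedge\{i\}\big)\vee\bigvee_j\big(b_\infty\wedge\bigwedge_{j\leq i<\infty}b_i\wedge[j,\infty]\big).
\]
A point is thus determined by its restrictions to these two kinds of generators, and they are given by some $G$ and some $u$. This proves (a).

For (b), the frame homomorphism sends $U$ to the family of Boolean values of the statements $U\in\dot p(u)$.

For (c), the claim about $B$ is clear, and the generators of $B_\infty$ are complemented. Given a cover $\mathcal U$ of $B_\infty$, choose a name for a continuous map $\Ninf\to\mathcal U$ whose value at $u$ belongs to the point $(\dot G,u)$. By (b) we get a $\mathcal U$-indexed partition, and it refines $\mathcal U$ by Proposition~\ref{prop:points}.
\end{proof}

\subsection{Trees and Naturality}

For $C=A\lhd P$, put $\cosem C_X=\prod_{a\in A}S_X(Pa)$. As in~\cite[\S7.3]{AB}, a tree $t$ can be run on $c\in\cosem C_X$ to give $t(c)\in S_X\N$, naturally in $X$. The value of $t(c)$ at a point $x$ is $t(c(x))$. The converse is a well-known property of formal products~\cite{FG}.

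\begin{prop}\label{prop:second}
Every family of maps $\cosem C_X\to S_X\N$ that is natural in the oracle $X$ is given by a tree for $C$.
\end{prop}

\begin{proof}
We have $\cosem C_X=\mathbf{Loc}(X,\Pi)$, where $\Pi$ is the localic product of the discrete locales $Pa$. An open of $\Pi$ is a set $J$ of finite partial sections of $P$, closed under extension, such that $s\in J$ whenever $a\notin\operatorname{dom}s$ and $s\cup\{(a,p)\}\in J$ for all $p\in Pa$.

Given a cover of $\Pi$, let $J$ consist of those $s$ for which there is a well-founded tree of fresh questions, each of whose leaves extends $s$ to an element of a member of the cover. Then $J$ is an open containing every member of the cover, so it contains the empty section. The leaves of the resulting tree form a partition of $\Pi$ that refines the cover. Hence $\Pi$ is an oracle, and every map $\Pi\to\N$ is given by a tree. The Yoneda lemma finishes the proof.
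\end{proof}

\section{Pure Functionals of All Orders}\label{sec:pure}

Proposition~\ref{prop:second} characterises trees by a property that can be iterated.

\begin{defn}\label{def:pure}
Define presheaves on $\Site$ by $\Pure_0(X)=S_X\N$ and $\Pure_{n+1}=\Pure_0^{\,\Pure_n}$. Explicitly, $\Phi\in\Pure_{n+1}(X)$ assigns to each map $q:Y\to X$ and each $g\in\Pure_n(Y)$ an element $\Phi(q,g)\in S_Y\N$, such that
\[
\Phi(q,g)\circ r=\Phi(q\circ r,g\circ r)\qquad\text{for all }r:Z\to Y.
\]
Here $g\circ r$ is the restriction of $g$ along $r$. A \emph{pure functional of order $n$} is an element of $\Pure_n(1)$.
\end{defn}

On the face of it these are proper classes. We shall represent them by the following sets.

\begin{defn}
For $n\geq1$, let $R_n(X)$ be the set of families $h\in(S_X\N)^{D_{n-1}}$ with the following property. In every extension $W$, for every continuous $p:\Ninf\to X(W)$ there is a continuous $a:\Ninf\to\Abs_n^W$ such that $\tr a(u)=h(p(u))$ for all $u$.
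\end{defn}

Precomposition makes $R_n$ a presheaf. Taking $p$ constant, we see that $h(x)\in\tr\Abs_n^W$ for all $x\in X(W)$.

\begin{prop}\label{prop:family}
Let $a\in(S_X\N)^\N$ satisfy $a(x)\in\Abs_n^W$ for all extensions $W$ and $x\in X(W)$. Then there is a unique $[a]\in R_n(X)$ with $[a](x)=\tr a(x)$ at all points.
\end{prop}

\begin{proof}
Each entry of $\tr a(x)$ is continuous in $x$. It is the limit of the results of running its computation for $k$ steps, with default value $0$, and these are locale maps. So Proposition~\ref{prop:limit} provides $[a]$. For a sequence $p$, the required lift is $a\circ p$.
\end{proof}

In particular, we have constant elements $[e_d]\in R_n(X)$ for $d\in D_n$.

\begin{thm}\label{thm:main}
For every $n\geq1$ there is an isomorphism of presheaves $\Pure_n\cong R_n$. If $\Phi\in\Pure_{n+1}(X)$ corresponds to $h\in R_{n+1}(X)$, then
\begin{equation}\label{eq:app}
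\Phi(q,g)(y)=h(q(y))*g(y)
\end{equation}
for all $q:Y\to X$, all $g\in R_n(Y)$, and all points $y$ of $Y$ in all extensions.
\end{thm}

\begin{proof}
A map $Y\to\N$ is constant on each piece of a partition of $Y$. By naturality, $\Phi\in\Pure_1(X)$ therefore amounts to the arbitrary sequence of its values $\Phi(\id,m)$. So $\Pure_1(X)\cong(S_X\N)^\N=R_1(X)$.

For the induction step, identify $\Pure_n$ with $R_n$. Given $\Phi\in\Pure_{n+1}(X)$, put $h_d=\Phi(\id,[e_d])$ for $d\in D_n$. The assignment $\Phi\mapsto h$ is natural in $X$. We show that it is a bijection onto $R_{n+1}(X)$ satisfying~\eqref{eq:app}.

\medskip\noindent\emph{Step 1: $\Phi(q,g)(y)$ depends only on $q(y)$ and $g(y)$.}
Suppose that $q(y)=q'(y')$ and $g(y)=g'(y')$ for points $y,y'$ of oracles $Y,Y'$ in $W=V[G]$, where $G\subseteq B$. After restricting $B$ to a condition in $G$, we may choose names for $y$ and $y'$ that are forced to be points satisfying these equations. They determine maps $r:B\to Y$ and $r':B\to Y'$. By Proposition~\ref{prop:points}, $q\circ r=q'\circ r'$ and $g\circ r=g'\circ r'$. Naturality gives $\Phi(q,g)\circ r=\Phi(q',g')\circ r'$, which we evaluate at $G$.

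\medskip\noindent\emph{Step 2: equation~\eqref{eq:app} holds, and in every extension $W$ the function}
\begin{equation}\label{eq:cont}
X(W)\times\Abs_n^W\to\N,\qquad(x,\beta)\mapsto h(x)*\tr\beta
\end{equation}
\emph{is total and sequentially continuous.}
Let $p:\Ninf\to X(W)$ and $b:\Ninf\to\Abs_n^W$ be continuous maps in $W=V[G]$. As before, choose $B$-names forced to have these properties. By Proposition~\ref{prop:test} they determine $q_p:B_\infty\to X$ and a sequence of maps $B_\infty\to\N$. At any point $(G',u)$ in any extension $W'$, that sequence takes its value in $\Abs_n^{V[G']}\subseteq\Abs_n^{W'}$. So Proposition~\ref{prop:family} yields $g_b\in R_n(B_\infty)$. We have
\[
q_p(G,u)=p(u),\qquad g_b(G,u)=\tr b(u),
\]
and the function $v(u)=\Phi(q_p,g_b)(G,u)$ is continuous on $\Ninf$.

Apply this first with $p$ constantly $x$ and $b(u)=\rho_n(u,\beta)$, for $\beta\in\Abs_n^W$. By Proposition~\ref{prop:trace}(b), $g_b(G,k)=\tr e_d$ for $d=\tr\beta|k$. Step~1 then gives $v(k)=h_d(x)$. Hence $h(x)*\tr\beta$ exists and equals $v(\infty)$. Since $g_b(G,\infty)=\tr\beta$, Step~1 also gives $\Phi(q,g)(y)=v(\infty)$ whenever $q(y)=x$ and $g(y)=\tr\beta$. Every $g(y)$ is of this form, so~\eqref{eq:app} holds.

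For arbitrary $p$ and $b$ we now have $v(u)=h(p(u))*\tr b(u)$, so~\eqref{eq:cont} is sequentially continuous. Note also that~\eqref{eq:app} makes $\Phi\mapsto h$ injective, and that $h(x)*\tr e_d=h_d(x)$.

\medskip\noindent\emph{Step 3: $h\in R_{n+1}(X)$.}
Let $p:\Ninf\to X(W)$ be continuous, and work in $W$. By Step~2, in every extension of $W$ the function $f(u,\beta)=h(p(u))*\tr\beta$ is total and continuous on $\Ninf\times\Abs_n$.

For a finite sequence $s$, say that $(u,s)$ \emph{secures} $m$ if, in every extension of $W$, we have $f(u',\beta)=m$ whenever $\beta\in\Abs_n$ extends $s$ and $\min(u',|s|)=\min(u,|s|)$. Put $a(u)(s)=m+1$ for the least $m$ secured by $(u,s)$, and $a(u)(s)=0$ if there is none. This value depends on $u$ only through $\min(u,|s|)$, so $a$ is continuous.

We claim that $a(u)\cdot\beta=f(u,\beta)$ for every $\beta\in\Abs_n$ in every extension $W'$ of $W$. Let $m=f(u,\beta)$. No $(u,\bar\beta k)$ can secure a different number, so it suffices to show that one of them secures $m$. Suppose not. In $W$, choose for each triple $(u',s,m')$ such that $(u',s)$ does not secure $m'$ a poset forcing the existence of a counterexample. Force over $W'$ with the finite-support product of all these posets. The resulting model is an extension of the extension of $W$ by each factor, so all the counterexamples persist to it. There we find $\beta_k\in\Abs_n$ extending $\bar\beta k$, and $u_k$ with $\min(u_k,k)=\min(u,k)$, such that $f(u_k,\beta_k)\neq m$. As $(u_k,\beta_k)\to(u,\beta)$, this contradicts the continuity of $f$ in that model.

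Since $f(u,\beta)$ depends on $\beta$ only through its trace, the claim shows that $a(u)\in\Abs_{n+1}^W$. Moreover, $a(u)\cdot e_d=h_d(p(u))$. So $a$ is the required lift.

\medskip\noindent\emph{Step 4: every $h\in R_{n+1}(X)$ arises in this way.}
Let $q:Y\to X$ and $g\in R_n(Y)$. Along a convergent sequence $p$ of points of $Y$ in any extension, $h\circ q$ and $g$ have continuous lifts $a$ and $b$. By Proposition~\ref{prop:trace}(c),
\[
h(q(p(u)))*g(p(u))=a(u)\cdot b(u),
\]
which is defined and continuous in $u$. The right-hand side of~\eqref{eq:app} is the limit of the locale maps $y\mapsto h(q(y))(g(y)|k)$. Proposition~\ref{prop:limit} therefore turns it into a locale map $\Phi(q,g)$. Naturality, and the equation $\Phi(\id,[e_d])=h_d$, hold at all points, so they hold by Proposition~\ref{prop:points}.
\end{proof}

By persistence, $R_n(1)=\tr\Abs_n$. With Proposition~\ref{prop:trace}(c) we obtain the description we were after.

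\begin{corollary}\label{cor:abs}
For $n\geq1$, the pure functionals of order $n$ are the absolute associates modulo $\sim_n$, with Kleene's application. They do not depend on the choice of $\Site$, and each is determined by its values at pure arguments.
\end{corollary}

\section{Pure and Continuous Functionals}\label{sec:compare}

By Corollary~\ref{cor:abs}, we may regard $\Pure_{n+1}(1)$ as a set of maps $\Pure_n(1)\to\N$. We say that the hierarchies \emph{coincide up to order $n$} if $\Pure_k(1)=\Ct_k$ for all $k\leq n$.

Suppose that they coincide up to order $n$. By induction, each $e_d$ of order at most $n$ denotes the same functional in both. So a functional of order $n+1$ has the same trace in both readings, and Proposition~\ref{prop:trace}(c) recovers it from its trace in the same way. Consequently, the hierarchies coincide up to order $n+1$ if, and only if, $\tr\As_k=\tr\Abs_k$ for $1\leq k\leq n+1$.

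\subsection{A Criterion for Coincidence}

Let $\F_0$ be the class of $\Pi^0_1$ formulas in real variables. Let $\F_{n+1}$ consist of the formulas
\[
\varphi(x)=\forall y.\,(\psi(x,y)\Rightarrow\theta(x,y)),\qquad\psi\in\F_n,\quad\theta\in\Sigma^0_1,
\]
where $x$ and $y$ may be tuples of reals. By Kleene's normal form, $\F_n$ is $\Pi^1_n$ up to provable equivalence for $n\geq1$. Put $\varphi^\Box=\varphi$ on $\F_0$, and otherwise
\[
\varphi^\Box(x)=\Box\,\forall y.\,(\psi^\Box(x,y)\Rightarrow\theta(x,y)).
\]
For example, $\approx_{n+1}$ is defined by a formula $\varphi\in\F_n$, and $\sim_{n+1}$ by $\varphi^\Box$.

The statements about $\As$ in the next proposition are a form of Kreisel's representation theorem~\cite{Kreisel,Normann80}. What matters is that the same data work for $\Abs$.

\begin{prop}\label{prop:kreisel}
From $\varphi\in\F_n$ one can compute a $\Pi^0_1$ formula $\chi$ for which ZFC proves
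\[
\varphi(x)\Leftrightarrow\exists h\in\tr\As_{n+1}.\,\chi(x,h),\qquad
\varphi^\Box(x)\Leftrightarrow\exists h\in\tr\Abs_{n+1}.\,\chi(x,h).
\]
If $n\geq1$, one can also compute a total computable map $\sigma$ such that $\varphi(x)$ implies $\sigma(x)\in\As_{n+1}$ and $\varphi^\Box(x)$ implies $\sigma(x)\in\Abs_{n+1}$, with $\chi(x,\tr\sigma(x))$ holding in either case.
\end{prop}

\begin{proof}
We treat $\varphi^\Box$. The proof for $\varphi$ is obtained by erasing the boxes. For $n=0$ take $\chi=\varphi$.

For $n\geq1$ we first pair reals with traces. Let $d_i\in D_{n-1}$ be $i$ if $n=1$, and the constant map with value $i$ in $D_{n-1}^i$ otherwise. Using a pairing function on $\N$, define for $g\in\N^{D_{n-1}}$
\[
g^0(i)=(g(d_i))_0,\qquad g^1(d)=(g(d))_1.
\]
Then $g\mapsto(g^0,g^1)$ maps $\tr\Abs_n$ onto $\N^\N\times\tr\Abs_n$. This is clear for $n=1$. For $n\geq2$ and $\gamma\in\Abs_n$, the trace of $\Lambda\beta.\,(\gamma\cdot\beta)_1$ is $(\tr\gamma)^1$. For surjectivity, fix $d^*\in D_{n-2}$ and note that $(\tr e_{d_i})(d^*)=i$. Hence the trace of $\Lambda\beta.\,\langle y((\tr\beta)(d^*)),\gamma\cdot\beta\rangle$ is mapped to $(y,\tr\gamma)$.

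Now let $\varphi=\forall y.\,(\psi\Rightarrow\theta)$, and let $\chi'$ be the formula obtained for $\psi$. The formula $\chi'(x,g^0,g^1)\Rightarrow\theta(x,g^0)$ is $\Sigma^0_1$, so it has the form $\exists m.\,\vartheta(x,g,m)$ with $\vartheta$ decidable. By the induction hypothesis in all extensions,
\begin{equation}\label{eq:search}
\varphi^\Box(x)\iff\Box\,\forall\gamma\in\Abs_n.\,\exists m.\,\vartheta(x,\tr\gamma,m).
\end{equation}
Let $\sigma(x)=\Lambda\gamma.\,\mu m.\,\vartheta(x,\tr\gamma,m)$, and let $\chi(x,h)$ be $\forall d\in D_n.\,\vartheta(x,\tr e_d,h(d))$. If $\varphi^\Box(x)$ holds, then $\sigma(x)\in\Abs_{n+1}$ by~\eqref{eq:search}, and its trace satisfies $\chi$.

Conversely, let $\alpha\in\Abs_{n+1}$ satisfy $\chi(x,\tr\alpha)$, and take $\gamma\in\Abs_n$ in any extension. By Proposition~\ref{prop:trace}(b), $\vartheta(x,\tr\rho_n(u,\gamma),\alpha\cdot\rho_n(u,\gamma))$ holds for all finite $u$. By continuity it holds for $u=\infty$, which is $\vartheta(x,\tr\gamma,\alpha\cdot\gamma)$. So $\varphi^\Box(x)$ holds by~\eqref{eq:search}.
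\end{proof}

\begin{thm}\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
\item[(i)] The hierarchies coincide up to order $n+1$.
\item[(ii)] For all $k\leq n$, all $\varphi\in\F_k$ and all reals $x$, $\varphi(x)\Leftrightarrow\varphi^\Box(x)$.
\item[(iii)] The relations $\approx_k$ and $\sim_k$ are equal for $1\leq k\leq n+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (i) says that the sets of traces agree, so it implies (ii) by Proposition~\ref{prop:kreisel}. Statement (iii) is an instance of (ii), and it implies that the sets of traces agree.
\end{proof}

\emph{$\boldsymbol\Sigma^1_3$-absoluteness} says that a $\Sigma^1_3$ statement about reals of $V$ that holds in some extension holds in $V$. \emph{Two-step $\boldsymbol\Sigma^1_n$-absoluteness} says that $\Sigma^1_n$ statements about reals of any extension $W$ have the same truth value in $W$ and in all extensions of $W$.

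\begin{corollary}\label{cor:low}
\begin{enumerate}
\item[(a)] The hierarchies coincide up to order three.
\item[(b)] They coincide up to order four if, and only if, $\boldsymbol\Sigma^1_3$-absoluteness holds.
\item[(c)] They coincide up to order $n+1$ in every extension if, and only if, two-step $\boldsymbol\Sigma^1_n$-absoluteness holds.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\psi\Leftrightarrow\psi^\Box$ holds in all extensions for $\psi\in\F_k$, then $\varphi^\Box\Leftrightarrow\Box\varphi$ holds in all extensions for $\varphi\in\F_{k+1}$. By induction, two-step $\boldsymbol\Sigma^1_n$-absoluteness thus gives Theorem~\ref{thm:criterion}(ii) in all extensions. This is one half of (c), and with Shoenfield's theorem it gives (a). It also shows that $\varphi^\Box\Leftrightarrow\Box\varphi$ for $\varphi\in\F_3$, whence (b).

For the other half of (c), suppose that Theorem~\ref{thm:criterion}(ii) holds in all extensions. Then $\Pi^1_k$ statements persist for $k\leq n$. In particular both $\Pi^1_n$ and $\Sigma^1_n$ statements persist, so they are absolute.
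\end{proof}

For instance, the fan functional is pure, although it is not computable by Kleene's schemes~\cite{LN}.

\subsection{The Strength of Coincidence}

In this subsection $\Sigma_k$ and $\Pi_k$ refer to the L\'evy hierarchy. Let $\ell(x)$ be the $\xi$-th element of $L$ if the real $x$ codes a well-order of type $\xi$, and $\emptyset$ otherwise. The map $\ell$ is absolute and its range is $L_{\omega_1}$.

\begin{prop}\label{prop:translate}
From a $\Pi_k$ formula $\phi$, where $k\geq1$, one can compute $\hat\phi\in\F_{k+1}$ for which ZFC proves
\[
\hat\phi(x)\Leftrightarrow L_{\omega_1}\models\phi(\ell(x)),\qquad
\hat\phi^\Box(x)\Leftrightarrow L\models\phi(\ell(x)).
\]
\end{prop}

\begin{proof}
For $k=1$, let $\hat\phi(x)$ say that $\phi(\ell(x))^L$ holds in every countable transitive model of ZFC without powerset that contains $x$. This is $\Pi^1_2$, and it is equivalent to $L_{\omega_1}\models\phi(\ell(x))$. The second equivalence follows because $L_{\omega_1}\prec_{\Sigma_1}L$, and $\hat\phi^\Box\Leftrightarrow\hat\phi$ by Corollary~\ref{cor:low}(a) and Theorem~\ref{thm:criterion}.

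If $\phi(v)=\forall w.\,\neg\psi(v,w)$ with $\psi$ in $\Pi_{k-1}$, let $\hat\phi(x)=\forall y.\,(\hat\psi(x,y)\Rightarrow\bot)$. The first equivalence is clear. The second holds because every element of $L$ is of the form $\ell(y)$ in some extension.
\end{proof}

A cardinal $\kappa$ is \emph{$\Sigma_n$-reflecting} if it is inaccessible and $V_\kappa\prec_{\Sigma_n}V$. The scheme asserting that such cardinals exist for every $n$ is known as ``Ord is Mahlo''.

\begin{thm}\label{thm:strength}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] If the hierarchies coincide up to order $n+2$, then $\omega_1$ is $\Sigma_n$-reflecting in $L$.
\item[(b)] If $\kappa$ is $\Sigma_n$-reflecting, then they coincide up to order $n+2$ after the L\'evy collapse $\Col(\omega,{<}\kappa)$.
\end{enumerate}
Hence coincidence at all orders is equiconsistent with ``Ord is Mahlo''.
\end{thm}

\begin{proof}
For (a), let $\kappa=\omega_1$. Theorem~\ref{thm:criterion} and Proposition~\ref{prop:translate} give $L_\kappa\prec_{\Sigma_n}L$. Since ``there is a cardinal above $\xi$'' is $\Sigma_2$, the regular cardinal $\kappa$ is a limit cardinal in $L$. So it is inaccessible there, and $L_\kappa=V_\kappa^L$.

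For (b), recall that forcing a $\Pi_k$ formula is a $\Pi_k$ relation for $k\geq1$, uniformly in the poset. For $\varphi=\forall y.\,(\psi\Rightarrow\theta)$, the negation of $\varphi^\Box(x)$ says
\begin{equation}\label{eq:witness}
\text{there are a poset }\mathbb P\text{ and a name }\dot y\text{ with }\Vdash_{\mathbb P}\psi^\Box(x,\dot y)\wedge\neg\theta(x,\dot y).
\end{equation}
If $\varphi\in\F_2$, then $\varphi^\Box$ is provably $\Pi^1_2$, hence $\Pi_1$. By induction using~\eqref{eq:witness}, $\varphi^\Box$ is $\Pi_k$ for $\varphi\in\F_{k+1}$.

Let $G$ be generic for the collapse. We prove $\varphi\Leftrightarrow\varphi^\Box$ in $V[G]$ for $\varphi\in\F_k$, by induction on $k\leq n+1$. The cases $k\leq2$ hold in ZFC. For $k\geq3$, the implication from $\varphi^\Box$ to $\varphi$ follows from the induction hypothesis.

Suppose that $\varphi^\Box(x)$ fails in $V[G]$. The real $x$ lies in $V[G_0]$ for a bounded part $G_0$ of $G$. By persistence, $\varphi^\Box(x)$ fails in $V[G_0]$. Small forcing preserves the reflection property of $\kappa$, by the same definability of forcing, and~\eqref{eq:witness} is $\Sigma_n$. So it has witnesses $\mathbb P$ and $\dot y$ of rank below $\kappa$ in $V[G_0]$. The powerset of $\mathbb P$ in $V[G_0]$ is countable in $V[G]$, so $V[G]$ contains a filter $H\subseteq\mathbb P$ generic over $V[G_0]$. For $y=\dot y^H$, the statement $\psi^\Box(x,y)\wedge\neg\theta(x,y)$ persists from $V[G_0][H]$ to $V[G]$. By the induction hypothesis $\psi(x,y)$ holds there, so $\varphi(x)$ fails.

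The last claim follows by compactness.
\end{proof}

\subsection{Failure in the Constructible Universe}

The failure of coincidence is visible already among programs.

\begin{thm}\label{thm:L}
Assume $V=L$.
\begin{enumerate}
\item[(a)] There is a PCF-definable continuous functional of order four that is not pure.
\item[(b)] The set of indices of computable associates that denote pure functionals of order four is not $\Sigma_2$-definable without parameters.
\end{enumerate}
\end{thm}

\begin{proof}
For a sentence $\varphi\in\F_3$, let $\sigma_\varphi$ be the computable real from Proposition~\ref{prop:kreisel}. If $\varphi$ holds, then $\sigma_\varphi$ denotes a continuous functional whose trace satisfies $\chi$. By the same proposition, this functional is pure if, and only if, $\varphi^\Box$ holds.

For (a), let $\varphi$ be the $\Pi^1_3$ sentence ``every real is constructible''. It is true, and adding a Cohen real makes it false. So $\sigma_\varphi$ denotes a continuous functional that is not pure. By Normann's theorem~\cite{Normann00}, every continuous functional with a computable associate is definable in PCF.

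For (b), let $\phi$ be a $\Pi_2$ sentence, and let $\varphi$ be the conjunction-free sentence $\hat\phi\in\F_3$. If $\phi$ is true, then $\varphi^\Box$ holds by Proposition~\ref{prop:translate}, so $\sigma_\varphi\in\Abs_4$. Conversely, suppose that $\sigma_\varphi$ denotes a pure functional. Then its defining search terminates at every $e_d$, so its trace satisfies $\chi$ and lies in $\tr\Abs_4$. Hence $\varphi^\Box$ holds, and so does $\phi$. Thus $\Pi_2$ truth reduces computably to the set in question. It is not $\Sigma_2$-definable, by diagonalisation.
\end{proof}

Suppose that a notion of representation has the feature that ``$t$ represents $\Phi$'' can be verified inside some $V_\xi$, as is the case for trees and for morphisms into a fixed definable container of this kind. Then representability is $\Sigma_2$. By part (b), ZFC cannot prove, unless it is inconsistent, that such a notion captures exactly the pure functionals of order four.

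\section{Tree Representations at Higher Orders}\label{sec:trees}

Theorem~\ref{thm:third} reduces order three to trees by presenting arguments through a container. With a single question, whose answer is the whole argument, every map would have a tree. To exclude such degenerate presentations, we ask that they work also for arguments that depend on an oracle.

\begin{defn}\label{def:reduce}
A \emph{presentation of order $n$} is a container $C$ with maps $E_X:\cosem C_X\to\Pure_n(X)$, natural in $X$. It \emph{covers} the elements in the images of these maps. We say that \emph{order $n+1$ reduces to trees} if, for every complete Boolean algebra $B$, every element of $\Pure_n(B)$ is covered by some presentation.
\end{defn}

If $\Phi$ is pure of order $n+1$, then $\Phi\circ E$ is given by a tree, by Proposition~\ref{prop:second}. The value of $\Phi$ at a covered argument $E(c)$ is then computed by running that tree on $c$. Boolean oracles are a natural test, as every generic point of every oracle is the image of a point of a Boolean one.

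A \emph{Suslin representation} is a prefix-closed set $T$ of finite sequences over $\N\times\lambda$, for some ordinal $\lambda$. Its projection $p[T]$ consists of the first components of its infinite branches. A formula $\varphi(x)$ is \emph{absolutely Suslin} if for every $\kappa$ there is a $T$ such that $p[T]=\{x\mid\varphi(x)\}$ in all extensions by posets of size at most $\kappa$.

Such formulas are closed under existential real quantifiers and conjunction with $\Pi^0_1$ formulas. Because well-foundedness is absolute, so are the statements $x\in p[T]$ and $p[T]\cap p[T']=\emptyset$. This has two consequences:
\begin{enumerate}
\item[(S1)] An absolutely Suslin formula is absolute between any extension and its further extensions.
\item[(S2)] If $\neg\varphi$ is absolutely Suslin and $p[T]\subseteq\{x\mid\varphi(x)\}$ in $V$, then this inclusion holds in every extension.
\end{enumerate}

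\begin{thm}\label{thm:trees}
For $n\geq2$, the following are equivalent:
\begin{enumerate}
\item[(i)] The orders $2,\dots,n+1$ reduce to trees.
\item[(ii)] Every $\Pi^1_{n-1}$ formula is absolutely Suslin.
\item[(iii)] The hierarchies coincide up to order $n+1$. Moreover, for $1\leq k\leq n$ and every $\kappa$, there is a presentation $E$ of order $k$, on a container $\N\lhd K$, which covers $\Pure_k(B)$ whenever $|B|\leq\kappa$, and for which a map $\Phi:\Ct_k\to\N$ is a continuous functional if, and only if, $\Phi\circ E_1$ is represented by a tree.
\end{enumerate}
\end{thm}

\begin{proof}
We identify $\Pure_k$ with $R_k$. Clearly (iii) implies (i).

\medskip\noindent\emph{(i) implies (ii).}
We first show that ``$h\in\tr\Abs_k$'' is absolutely Suslin for $k\leq n$. Fix an infinite $\kappa$, let $B$ be the completion of $\Col(\omega,\kappa)$, and choose for each $g\in R_k(B)$ a presentation $(C_g,E_g)$ that covers it. Since $\cosem{C_g}_B$ is inhabited, every question of $C_g$ has an answer.

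By Proposition~\ref{prop:second}, $E_g$ is given by trees $t_d$, for $d\in D_{k-1}$. Let $T_g$ consist of the attempts to build $h\in\N^{D_{k-1}}$ along with an increasing sequence of finite partial sections of $C_g$, the $i$-th of which leads the $i$-th tree $t_d$ to a leaf labelled $h(d)$. Partial sections can be completed, so in every extension $W$ we have
\[
p[T_g]=\{(t_d(c))_d\mid c\in\cosem{C_g}^W\}.
\]
By choosing a name, any such $c$ is the value at a generic point of an element of $\cosem{C_g}_{B'}$, for some $B'$. As $E_g$ takes values in $R_k$, it follows that $p[T_g]\subseteq\tr\Abs_k$ in $W$.

Let $T$ be the disjoint union of the $T_g$. In a $B$-extension $V[G]$, every element of $\tr\Abs_k$ is $g(G)$ for some $g\in R_k(B)$, by Proposition~\ref{prop:family} applied to a name for an absolute associate. So it lies in $p[T]$. An extension by a poset of size at most $\kappa$ can be extended to such a $V[G]$. Membership in $\tr\Abs_k$ persists and membership in $p[T]$ is absolute, so $p[T]=\tr\Abs_k$ in that extension too.

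By Proposition~\ref{prop:kreisel}, $\varphi^\Box$ is now absolutely Suslin for $\varphi\in\F_k$ and $k\leq n-1$. It remains to show, by induction on $k$, that $\varphi\Leftrightarrow\varphi^\Box$ in all extensions. If this holds for $\psi$, and $\varphi=\forall y.\,(\psi\Rightarrow\theta)$, then $\neg\varphi$ is equivalent to $\exists y.\,(\psi^\Box\wedge\neg\theta)$, which is absolutely Suslin. By (S1), $\varphi\Leftrightarrow\Box\varphi\Leftrightarrow\varphi^\Box$.

\medskip\noindent\emph{(ii) implies (iii).}
All $\Sigma^1_n$ formulas are absolutely Suslin, so (S1) gives two-step $\boldsymbol\Sigma^1_n$-absoluteness. By Corollary~\ref{cor:low}(c) and Theorem~\ref{thm:criterion}, in every extension the hierarchies coincide up to order $n+1$, and $\As_k=\Abs_k$ for $k\leq n+1$.

Fix $k\leq n$ and $\kappa$. Let a real $z$ code a continuous map $b_z:\Ninf\to\N^\N$ as follows. The number $z(j)$ codes a non-empty list, and $b_z(u)(j)$ is its $u$-th entry, or its last one if $u$ is too large. Every continuous map has a code. The formula $\varphi(z)=\forall u.\,b_z(u)\in\As_k$ is $\Pi^1_{n-1}$. Let $T$, over $\N\times\lambda$, represent it for $\kappa$. By (S2), every $z\in p[T]$ satisfies $\varphi$, in every extension. Remove from $T$ the nodes that lie on no infinite branch, which changes the branches in no extension. Then fix an immediate successor for each node.

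Let $K=\N\times\lambda\times2$. Given $c\in K^\N$, follow its first two components as long as they stay in $T$, and the fixed successors from then on. Let $z(c)$ be the first component of the resulting branch. Let $u(c)\in\Ninf$ be the position of the first $1$ in the third component of $c$. Put
\[
a(c)=b_{z(c)}(u(c)).
\]
Each entry of $a(c)$ is computed by a tree for $\N\lhd K$, and $a(c)\in\Abs_k$ in every extension. By Proposition~\ref{prop:family}, $E_X(c)=[a(c)]$ is a presentation.

In an extension by a poset of size at most $\kappa$, every continuous $b:\Ninf\to\As_k$ has a code in $p[T]$. So $b=a\circ c$ for a continuous $c:\Ninf\to K^\N$, obtained by keeping the branch fixed and varying the third component.

Apply this to constant maps $b$ in a $B$-extension, where $|B|\leq\kappa$. For $g\in R_k(B)$ we get a name for some $c\in K^\N$ with $\tr a(c)=g(\dot G)$. That name is an element of $\cosem{\N\lhd K}_B$ which $E_B$ maps to $g$. Applied in $V$, the same fact shows that $\Phi$ is continuous on $\As_k$ whenever $\Phi\circ E_1$ is continuous. The converse holds because $a$ is continuous. Finally, $\Phi\circ E_1$ is continuous precisely when it has a tree.
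\end{proof}

Condition (ii) is well understood, and we may quote the following results.
\begin{itemize}
\item $\Pi^1_1$ formulas are absolutely Suslin, by Shoenfield's construction~\cite{Jech}.
\item If every set has a sharp, then $\Pi^1_2$ formulas are absolutely Suslin~\cite{MS}. Two-step $\boldsymbol\Sigma^1_3$-absoluteness implies that every set has a sharp~\cite[Theorem~3.4]{FMW}.
\item If $\kappa_1<\dots<\kappa_m$ are strong cardinals, then $\Pi^1_{m+2}$ formulas are absolutely Suslin after $2^{2^{\kappa_m}}$ is collapsed to $\omega$. This is due to Woodin, see~\cite{Steel,Wilson}.
\item For $m\geq1$, two-step $\boldsymbol\Sigma^1_{m+3}$-absoluteness has the consistency strength of $m$ strong cardinals~\cite{Hauser}.
\item If there is a proper class of Woodin cardinals, then all projective formulas are absolutely Suslin. This is due to Martin, Steel, and Woodin, see~\cite{Steel}.
\end{itemize}
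Since (ii) implies two-step $\boldsymbol\Sigma^1_n$-absoluteness, we obtain the second column of the table.

\begin{corollary}
\begin{enumerate}
\item[(a)] Orders two and three reduce to trees.
\item[(b)] Order four reduces to trees if, and only if, every set has a sharp.
\item[(c)] For $m\geq1$, the reduction to trees of all orders up to $m+4$ is equiconsistent with the existence of $m$ strong cardinals.
\item[(d)] If there is a proper class of Woodin cardinals, then at every order the continuous, the pure, and the tree-represented functionals are the same, in the sense of Theorem~\ref{thm:trees}(iii).
\end{enumerate}
\end{corollary}

The two columns are different. If $\kappa$ is $\Sigma_2$-reflecting in $L$, then in the L\'evy collapse of $L$ every continuous functional of order four is pure, by Theorem~\ref{thm:strength}. Yet $0^\sharp$ does not exist there, so order four does not reduce to trees.

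\section{Related Work}\label{sec:related}

Our use of containers, and of trees running on effectful arguments, is taken from Ahman and Bauer~\cite{AB}. Ghani, Hancock, and Pattinson~\cite{GHP} extend tree representations from streams to other final coalgebras, which remains within order two.

The idea of defining purity by uniformity in a monad is due to Hofmann, Karbyshev, and Seidl~\cite{HKS}, and is developed in~\cite{BHK,JO}. These works characterise second-order functionals by trees, and they range over arbitrary effects, so their functionals remember the order of questions. We range only over oracles, which is why our hierarchy is extensional. The classification of hyperaffine monads is due to Johnstone~\cite{Johnstone90}, and we follow Garner's account~\cite{Garner}.

Many constructions are known to yield the Kleene--Kreisel functionals at all types. They include filter spaces and limit spaces~\cite{Hyland}, the sheaf model of Escard\'o and Xu~\cite{EX}, and the extensional collapses covered by Longley's theorems~\cite{Longley}. Fourman~\cite{Fourman} interprets intuitionistic analysis in sheaves on separable locales, and Vickers and Townsend~\cite{VT} form exponentials of arbitrary locales in presheaves, as we do. We know of no earlier computation of the finite types over $\N$ in the latter setting, nor of an earlier connection between their agreement with $\Ct$ and large cardinals.

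Several of our tools are adaptations of classical ones. Theorem~\ref{thm:third} is a functional form of Shoenfield's tree. Step~3 of Theorem~\ref{thm:main} carries the construction of associates for sequentially continuous functionals~\cite{Hyland} across generic extensions. For points of spaces in extensions, see~\cite{Zapletal}. The equiconsistency of $\boldsymbol\Sigma^1_3$-absoluteness with a $\Sigma_2$-reflecting cardinal is known~\cite{FMW,BF}, and the proof of Theorem~\ref{thm:strength} iterates that argument. Condition (ii) of Theorem~\ref{thm:criterion} is a consequence of the maximality principle with real parameters, whose strength Hamkins~\cite{Hamkins} identified as ``Ord is Mahlo''. The results on Suslin representations quoted in Section~\ref{sec:trees} are not ours; our contribution there is Theorem~\ref{thm:trees}.

\section{Conclusion and Future Work}\label{sec:conclusion}

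A well-founded tree certifies that a functional is total in every extension of the universe, and purity asks for exactly this, hereditarily. Up to order three, the absoluteness theorems of ZFC supply such certificates for all continuous functionals. Above it, their existence is a large cardinal hypothesis whose strength grows with the order.

Our metatheory is classical, and it uses choice. Definitions~\ref{def:pure} and~\ref{def:reduce} make sense constructively, and one would like a version of Theorem~\ref{thm:main} in which sheaf toposes replace forcing extensions.

One may also restrict the oracles. For Fourman's separable locales, or for measure algebras, we expect coincidence at order four to be governed by the much weaker absoluteness principles for Cohen and random forcing. We have not proved this.

Finally, Theorem~\ref{thm:L} shows that the totality of a program does not by itself entitle us to run it on oracle arguments. It would be useful to identify type systems, as expressive as possible, whose termination guarantees do.

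\end{document}
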